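\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The classification of unitary highest weight modules over the $\W$-algebra of type $B_2$ with $c>86-60\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unitary highest weight modules over the principal $\W$-algebra $\W(2,4)$ of type $B_2$ for every central charge $c>86-60\sqrt2=1.147\ldots$. It follows that, for large $c$, the highest weights of the positive definite Verma modules form about $c/60$ connected components.
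\end{abstract}

\section{Introduction}

The vertex operator algebra (VOA) $\W(2,4)$ is the principal $\W$-algebra of $\mathfrak{so}_5$. It is freely generated by its conformal vector $L$ and a primary vector $W$ of weight $4$. A highest weight module is generated by a vector $v$ with
\[
 L_0v=hv,\qquad W_0v=wv,\qquad L_nv=W_nv=0\quad(n>0).
\]
It is \emph{unitary} if it has a positive definite Hermitian form for which the adjoints of $L_n$ and $W_n$ are $L_{-n}$ and $W_{-n}$.

For the Virasoro algebra, the unitary highest weights were found in \cite{FQS,GKO}. When $c\geq1$ they form the half line $h\geq0$. The analogous problem for $\W$-algebras (cf.~\cite{BS}) is harder, since the commutation relations are not linear. It is proved in \cite{CTW} that the vacuum module of $\W_3$ is unitary for $c\geq2$, and the unitary highest weight modules of $\W_3$ are classified there for $2\leq c\leq98$. Necessary conditions for $\W_N$ are derived from Gram matrices in \cite{AJ}. The question of which $\W$-algebras are themselves unitary is studied in \cite{KMP}. To our knowledge, the unitary modules at large central charge have not been classified for any principal $\W$-algebra of non-simply-laced type.

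This article gives the classification for $\W(2,4)$. If $W$ has norm $c/4$, the coefficient $C$ of $W$ in the operator product of $W$ with itself satisfies
\[
 C^2=\frac{54(c+24)(c^2-172c+196)}{(5c+22)(7c+68)(2c-1)}
\]
(cf.~\cite{BF,KW}). Unitarity requires $C$ to be real, which excludes $86-60\sqrt2<c<86+60\sqrt2$. We do not treat the range $c\leq86-60\sqrt2$. Every remaining value is uniquely of the form
\begin{equation}\label{c}
 c=86+30\tau+60/\tau,\qquad 0<\tau\leq\sqrt2,
\end{equation}
and then $\W(2,4)$ is $\W=\W^k(\mathfrak{so}_5)$ with $k+3=-1/\tau$.

Highest weights are parametrized by points $P=(x,y)\in\C^2$ modulo the Weyl group $\Gamma$ of signed permutations (see Section \ref{S2}). We write $L(P)$ for the irreducible module. Set
\[
 a_m=1+\frac{m\tau}2,\quad b_m=1+m\tau\quad(m\geq1),\qquad a_*=2+\frac\tau2,\quad b_*=2+\tau .
\]
We put $z=x+y$ and consider the parallelogram
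\[
 F=\{(x,y)\in\R^2\mid 0\leq y\leq a_1,\ 0\leq x-y\leq b_1\}.
\]
Its vertex $P_0=(a_1+b_1,a_1)$ is the parameter of the vacuum module.

\begin{mthm}\label{main}
Let $c$ be as in \eqref{c}.

\noindent\textup{(1)} For $P\notin\R^2$, the module $L(P)$ is unitary if and only if $x^2+y^2$ and $x^2y^2$ are real, $|\mathrm{Re}\,x|,|\mathrm{Re}\,y|\leq a_1$ and $|\mathrm{Re}(x\pm y)|\leq b_1$.

\noindent\textup{(2)} For $x\geq y\geq0$, the module $L(P)$ is unitary if and only if $P=P_0$ or $P$ lies in one of the following subsets of $F$, where $m\geq1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
\text{Polygons}&\text{Segments}\\ \hline
R_0:\ x\leq a_1,\ z\leq b_1& I_m:\ x=a_m,\ z\leq b_*\\
R_m:\ a_m\leq x\leq a_{m+1},\ b_m\leq z\leq\min(b_{m+1},b_*)& I':\ x=a_2\\
R':\ a_2\leq x\leq a_*,\ b_*\leq z\leq b_2& J:\ z=b_*\\
T:\ x\leq a_2,\ \max(b_2,b_*)\leq z\leq b_3& K:\ y=a_1,\ x\leq a_2\\
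T':\ x\geq a_*,\ z\leq b_*& K':\ x-y=b_1,\ z\leq b_*\\ \hline
\end{array}
\]
\end{mthm}

The polygon $R_m$ is non-empty exactly when $(m-1)\tau\leq1$. For $R'$ and $T'$ the condition is $\tau\geq1$, and for $T$ it is $\tau\geq1/2$. The $R_m$ form a chain in which neighbours share a single vertex, and the chain grows without bound as $c\to\infty$ (cf.~Corollary \ref{count}).

The proof is based on the determinants of the invariant form on Verma modules. They vanish on a family of lines, which we call walls. We follow the signature across walls by the method of Jantzen and Vogan \cite{V}, which was applied to the Virasoro algebra in \cite{Ke}. There are three steps.

\textbf{Step 0:} We find the region around the imaginary parameters in which Verma modules are positive definite. This gives (1), the polygon $R_0$ and the vacuum.

\textbf{Step 1:} We show that the sign changes at two walls cancel at certain intersection points. Unitarity then passes from a polygon to the opposite one, and it also travels along the segments. Cancellations of this kind are known in the generic spherical unitary duals of split groups \cite{BC,Ci}.

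\textbf{Step 2:} At every other point we find a vector of negative norm.

Section \ref{S2} collects the facts on Verma modules and carries out Step 0. Step 1 occupies Section \ref{S3}, on the walls of level one, and Section \ref{S4}, on the remaining sets. Section \ref{S5} contains Step 2.

\section{Verma modules over $\W(2,4)$}\label{S2}

Let $(\ ,\ )$ be the standard bilinear form on $\C^2$, let $\Delta=\{\pm e_1,\pm e_2,\pm e_1\pm e_2\}$ and let $\rho=(3/2,1/2)$. To a weight $\lambda$ of $\mathfrak{so}_5$ we attach the parameter $P=\tau(\lambda+\rho)$. We use the following known results.

\begin{thm}[\cite{FF,A,ACL}]\label{known}
\textup{(1)} The generator $W$ can be scaled so that the structure constants of $\W$ are real and continuous in $\tau>0$. The Zhu algebra is $\C[h,w]=\C[x,y]^\Gamma$, where $w$ is a real polynomial of degree $4$ and
\begin{equation}\label{h}
 h=\frac{(P_0,P_0)-(P,P)}{2\tau}.
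\end{equation}
The ordered monomials in $L_{-n},W_{-n}$, $n>0$, applied to $v$ form a basis of the Verma module $M(P)$.

\noindent\textup{(2)} The Miura map embeds $\W$ in the Heisenberg VOA with $[\xi_m,\eta_n]=-\frac m\tau(\xi,\eta)\delta_{m+n,0}$ for $\xi,\eta\in\C^2$. Up to terms of lower degree in the fields, $L$ and $W$ are sent to real homogeneous generators $f_2,f_4$ of the $\Gamma$-invariants. For a fixed $\mu\in\R^2$, the top vector of the Fock module of momentum $P/\tau+\mu$ has the same highest weight as $M(P)$.

\noindent\textup{(3)} There is an exact functor from the category $\mathcal O$ of $\widehat{\mathfrak{so}}_5$ at level $k$ to $\W$-modules, with the following property. It sends a Verma module whose highest weight has finite part $\lambda$ to $M(P)$. It sends the simple quotient to $L(P)$ if $\lambda$ is anti-dominant, and to $0$ otherwise.
\end{thm}

The level $N$ subspace of $M(P)$ has dimension $p(N)$, where $\sum p(N)q^N=\prod_{n>0}(1-q^n)^{-2}$. Let $G_N(P)$ be the Gram matrix of the contravariant form in its monomial basis, with $\la v,v\ra=1$, and let $D_N=\det G_N$. The entries are polynomial in $P$ and continuous in $\tau$. The module $L(P)$ is unitary if and only if $h,w\in\R$ and every $G_N(P)$ is positive semidefinite. We then call $P$ unitary. This is a closed condition on $(P,\tau)$.

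For $\al\in\Delta$ and positive integers $m,n$, set
\[
 t_{\al,m,n}=n+m\tau(\al,\al)/2 .
\]
The line $(P,\al)=t_{\al,m,n}$ is a \emph{wall of level $mn$}. For $P$ on this wall, we call $P'=P-m\tau\al$ its \emph{reflected point}. The family of walls is locally finite. If $\tau$ is irrational, distinct triples $(\al,m,n)$ give distinct walls.

\begin{lem}\label{emb}
\textup{(1)} If $P$ lies on a wall of level $N$, then $M(P')$ embeds in $M(P)$ with its top vector at level $N$.

\noindent\textup{(2)} If $\tau$ is irrational, no composition factor of $M(P)$ occurs twice.
\end{lem}

\pf
Let $\hat\lambda$ be an affine weight of level $k$ with finite part $\lambda$. For $\beta=\al+n\delta$ we have
\[
 \la\hat\lambda+\hat\rho,\beta^\vee\ra=\frac{2((P,\al)-n)}{\tau(\al,\al)} .
\]
On the wall this equals $m$. The affine Verma module of highest weight $\hat\lambda-m\beta$ then embeds in that of $\hat\lambda$ by \cite{KK}, and (1) follows from Theorem \ref{known} (3).

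If $\tau$ is irrational, each $\al$ has at most one $n$ for which this number is an integer. So the integral Weyl group of $\hat\lambda$ is a finite Weyl group of rank at most two. By \cite{KT}, the composition multiplicities of a non-critical affine Verma module are values at $1$ of Kazhdan--Lusztig polynomials of the integral Weyl group. In rank at most two these are $0$ or $1$.

Suppose two affine composition factors have the same non-zero image. Their finite highest weights are anti-dominant, conjugate under the dot action of $\Gamma$ and congruent modulo the root lattice. Hence they are equal. The Casimir eigenvalue determines the coefficient of $\delta$, so the two factors coincide. This proves (2).
\qed

\medskip
The next formula is the Kac determinant of $\W$ (cf.~\cite{BS}). We include the usual argument because we need its sign. Set
\[
 E_j(P)=\prod_{\al\in\Delta^+}\ \prod_{mn=j}\bigl(t_{\al,m,n}^2-(P,\al)^2\bigr).
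\]

\begin{lem}\label{det}
We have $D_N=C_N\prod_{j=1}^NE_j^{\,p(N-j)}$ with a constant $C_N>0$. If $\xi\in\R^2$ is regular, then $G_N(is\xi)$ is positive definite for large $s>0$.
\end{lem}

\pf
We compute the entries of $G_N$ in the Fock module. For $n\neq0$, the operators $L_n$ and $W_n$ are polynomials in $P$ of degrees $1$ and $3$. Their leading terms are the $n$-th Heisenberg modes of $\nabla f_2(P/\tau)$ and $\nabla f_4(P/\tau)$. At $P=i\xi$ these gradients are purely imaginary and linearly independent, so the form $-(\ ,\ )/\tau$ is positive definite on their real span. Rescale each monomial by $s^{-1}$ for every $L$-mode and by $s^{-3}$ for every $W$-mode. Then $G_N(is\xi)$ tends to a positive definite Gram matrix of Heisenberg monomials as $s\to\infty$.

The basis monomials of level $N$ contain altogether $e_N=\sum_{mn\leq N}p(N-mn)$ modes of $L$, and as many of $W$. Thus $\deg D_N\leq8e_N$, which is the degree of the stated product. For irrational $\tau$ the product divides $D_N$ by Lemma \ref{emb} (1). The formula follows for such $\tau$, and for all $\tau$ by continuity. Evaluation at $is\xi$ gives $C_N>0$.
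\qed

\subsection{The first unitary modules}

\begin{prop}\label{basic}
Part \textup{(1)} of Theorem \ref{main} holds, and every point of $R_0$ is unitary.
\end{prop}

\pf
The numbers $h,w$ are real if and only if $x^2+y^2$ and $x^2y^2$ are. Let $\Omega$ be the set of such $P$ with $|\mathrm{Re}(P,\al)|<t_{\al,1,1}$ for all $\al$. It is star-shaped about $0$, contains $i\R^2$ and meets no wall. By Lemma \ref{det}, every $G_N$ is positive definite on $\Omega$. Passing to the closure, we obtain $R_0$ and the sufficiency in (1).

Conversely, let $P$ be unitary and neither real nor purely imaginary. Up to $\Gamma$, either $x$ is real and $y\in i\R\setminus\{0\}$, or $y=\bar x\notin\R$. In these two cases $E_1(P)$ is a positive multiple of $a_1^2-x^2$ and of $b_1^2-z^2$, respectively. So $|x|\leq a_1$ in the first case and $|z|\leq b_1$ in the second. The other inequalities follow from $a_1<b_1<2a_1$.
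\qed

\begin{lem}\label{vac}
The point $P_0$ is unitary.
\end{lem}

\pf
Let $v$ be the top vector of any unitary module given by Proposition \ref{basic}. Let $a\in\W$ be real and quasi-primary of weight $d>0$. The adjoint of $a_{-n}$ is $(-1)^da_n$. By the commutator formula,
\[
 0\leq\la a_{-n}v,a_{-n}v\ra=(-1)^d\la v,[a_n,a_{-n}]v\ra
 =\binom{n+d-1}{2d-1}\la a,a\ra+O(n^{2d-2})
\]
as $n\to\infty$. Hence $\la a,a\ra\geq0$. Since $\W_1=0$, the space $\W$ is the orthogonal sum of the vacuum line and the images of the quasi-primary spaces under the powers of $L_{-1}$. These powers multiply norms by positive numbers. So the form on $\W$ is positive semidefinite.
\qed

\section{Unitarity on the walls of level one}\label{S3}

Up to $\Gamma$, the real points on walls of level one are
\[
 A(t)=(t,a_1),\qquad B(t)=\tfrac12(t+b_1,\,t-b_1),\qquad t\geq0 .
\]
Their reflected points are
\[
 A'(t)=(t,1-\tau/2),\qquad B'(t)=\tfrac12(t+1-\tau,\,t-1+\tau).
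\]
We have $P_0=A(a_1+b_1)=B(2a_1+b_1)$. On each line $h$ is positive before this value of $t$ and negative after it.

Let $P$ be such a point with $h>0$. The submodule $M(P')$ is generated by the vector $u=W_{-1}v-\gamma L_{-1}v$, where $\gamma$ is chosen so that $u$ is orthogonal to $L_{-1}v$. Order the modes so that $W_{-1}$ stands on the right. The monomials applied to $u$, together with the monomials free of $W_{-1}$ applied to $v$, form a basis of $M(P)$. Indeed, the change of basis is unitriangular for the filtration which gives degree $2$ to the modes of $L$ and degree $4$ to those of $W$. Let $Q_N(P)$ be the Gram determinant of the second family at level $N$. It is the determinant of the form on $M(P)/M(P')$.

\begin{lem}\label{quot}
As a function of $t$, $Q_N(P)$ is a positive constant times
\[
 h^{p(N-1)}\prod_{j=2}^N\left(\frac{E_j(P)}{E_{j-1}(P')}\right)^{p(N-j)} .
\]
\end{lem}

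\pf
Move $P$ along a line $P+s\xi$ transversal to the wall, identifying the Verma modules by their monomial bases. Differentiating the contravariance identity at $s=0$ shows that the derivative of the form is contravariant on the radical. On $M(P')$ it is therefore $\theta$ times the form of $M(P')$ for some scalar $\theta$. In the basis above we obtain
\[
 D_N(P+s\xi)=(\theta s)^{p(N-1)}D_{N-1}(P')\,Q_N(P)+O(s^{p(N-1)+1}).
\]
For $N=1$ this reads $D_1(P+s\xi)=2h\theta s+O(s^2)$. For generic $t$, neither $\theta$ nor $D_{N-1}(P')$ vanishes, and Lemma \ref{det} gives the formula.
\qed

\begin{thm}\label{one}
The point $A(t)$ is unitary if and only if $t\leq a_2$ or $A(t)=P_0$. The point $B(t)$ is unitary if and only if $t\leq b_*$ or $B(t)=P_0$. For $a_2<t<a_1+b_1$, the matrix $G_2(A(t))$ has a negative eigenvalue.
\end{thm}

\pf
A unitary point has $h\geq0$, and $P_0$ is unitary by Lemma \ref{vac}. So we may assume $h>0$.

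\paragraph{Case 1: $P=A(t)$.}
Let $j\geq2$ and $0\leq t<a_2$. Since $\tau<2$, the only linear factors of $E_j(P)$ which can vanish come from $x+y=b_j$ and, for $j=2$, from $x+y=b_*$. They vanish at $t=(j-\frac12)\tau$ and at $t=a_1$. These are also the zeros of the factors of $E_{j-1}(P')$ coming from $x+y=b_{j-1}$ and from $x=a_1$. By Lemma \ref{quot}, no $Q_N$ vanishes on $[0,a_2)$.

The point $A(0)$ is conjugate to a point of $R_0$, so the form on $M(P)/M(P')$ is positive definite at $t=0$. It stays positive definite on $[0,a_2)$, and $A(t)$ is unitary for $t\leq a_2$.

At level two, the factors of $E_1(P')$ vanish at $\pm t=a_1$, $3\tau/2$ and $a_*$, and all of them cancel. Thus $Q_2$ is a positive multiple of
\[
 h^2\,(a_2^2-t^2)\bigl((a_1+b_2)^2-t^2\bigr)\bigl((a_1+b_*)^2-t^2\bigr).
\]
This is negative for $a_2<t<a_1+b_1$.

\paragraph{Case 2: $P=B(t)$.}
Let $j\geq2$ and $0\leq t<b_*$. The only linear factors of $E_j(P)$ which can vanish come from $x+y=b_j$, from $x=a_j$ and, for $j=2$, from $x=a_*$. They vanish at $t=b_j$, $b_{j-1}$ and $3$. They are cancelled by the factors of $E_{j-1}(P')$ coming from $x=a_{j-1}$, $x+y=b_{j-1}$ and $y=a_1$, respectively. Since $B(0)$ is conjugate to a point of $R_0$, we conclude as before that $B(t)$ is unitary for $t\leq b_*$.

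Here $Q_2$ is a positive multiple of
\[
 h^2\,(b_*^2-t^2)\bigl((2a_2+b_1)^2-t^2\bigr)\bigl((2a_*+b_1)^2-t^2\bigr),
\]
which is negative for $b_*<t<2a_1+b_1$.
\qed

\medskip
In particular, the segments $I_1$, $K$ and $K'$ are unitary.

\section{Unitarity for the other cases}\label{S4}

In this section $P$ is real, and $\tau$ is irrational until Theorem \ref{suff}.

\subsection{Signatures}

A \emph{cell} is a component of the complement of the walls in $\R^2$. Let $\mathrm{sig}$ denote the number of positive eigenvalues minus the number of negative ones, and set
\[
 \sigma(P)=\prod_{n>0}(1-q^n)^2\sum_{N\geq0}\mathrm{sig}\,G_N(P)\,q^N .
\]
This series has constant term $1$ and is constant on each cell. A cell is unitary if and only if $\sigma=1$ on it.

\begin{lem}\label{cross}
Suppose $P$ lies on exactly one wall, of level $N$. Let $\sigma_\pm$ be the values of $\sigma$ on the two adjacent cells. Then $P'$ lies on no wall, and
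\[
 \sigma_+-\sigma_-=\pm2q^N\sigma(P').
\]
The point $P$ is unitary if and only if $\sigma_++\sigma_-=2(1-q^N)$.
\end{lem}

\pf
On a transversal line, $D_j$ vanishes at $P$ to order $p(j-N)$. This is the dimension of the submodule $M(P')$ at level $j$ of $M(P)$. Hence the radical equals $M(P')$, and the derivative of the form is non-degenerate on it. As in Lemma \ref{quot}, this derivative is a real multiple of the form of $M(P')$. So the latter is non-degenerate, and $\sigma_\pm=\sigma(P)\pm\epsilon q^N\sigma(P')$ for a sign $\epsilon$. Finally, $L(P)=M(P)/M(P')$ is unitary exactly when $\sigma(P)=1-q^N$.
\qed

\begin{lem}\label{vertex}
Suppose $P$ lies on exactly two walls $H_1,H_2$, with reflected points $P_1,P_2$, and that $P_2$ lies on no wall. Assume one of the following.

\noindent\textup{(a)} The two walls have the same level, and $P_1$ is conjugate to $P_2$ under $\Gamma$.

\noindent\textup{(b)} The point $P_1$ lies on exactly one wall.

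\noindent If the points of $H_1$ near $P$ are unitary on one side of $P$, then they are unitary on the other side. In case \textup{(a)}, opposite cells at $P$ have the same value of $\sigma$.
\end{lem}

\pf
Let $N_i$ be the level of $H_i$. Denote the values of $\sigma$ on the four cells by $\sigma_{\pm\pm}$, where the $i$-th sign records the side of $H_i$. By Lemma \ref{cross} there are signs $\epsilon_\pm,\delta_\pm$ with
\[
 \sigma_{+\pm}-\sigma_{-\pm}=2\epsilon_\pm q^{N_1}\sigma'_\pm,\qquad
 \sigma_{\pm+}-\sigma_{\pm-}=2\delta_\pm q^{N_2}\sigma(P_2).
\]
Here $\sigma'_\pm$ are the values of $\sigma$ at the reflected points of the two halves of $H_1$ near $P$. It follows that
\begin{equation}\label{loop}
 q^{N_1}(\epsilon_+\sigma'_+-\epsilon_-\sigma'_-)=(\delta_+-\delta_-)q^{N_2}\sigma(P_2).
\end{equation}
We claim that $\delta_+=-\delta_-$. This gives $\sigma_{++}+\sigma_{-+}=\sigma_{+-}+\sigma_{--}$, so the first assertion follows from Lemma \ref{cross}.

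\paragraph{Case (a).}
Put $N=N_1=N_2$. We first show that the kernel $U$ of $G_N(P)$ has dimension one. By Lemma \ref{det}, the lowest term of $D_N$ at $P$ is a non-zero multiple of the product of the equations of $H_1$ and $H_2$. So $1\leq\dim U\leq2$.

Suppose $\dim U=2$. The first derivatives of $G_N$ at $P$, restricted to $U$, form a pencil of symmetric forms. Its determinant is a non-zero multiple of that lowest term. Let $u_i\in U$ be a non-zero limit of singular vectors of level $N$ along $H_i$, as given by Lemma \ref{emb} (1). Then $u_i$ lies in the kernel of the member of the pencil in the direction of $H_i$. As the pencil is not identically singular, $u_1$ and $u_2$ are independent. Both are singular vectors with the highest weight of $M(P_1)$, which contradicts Lemma \ref{emb} (2).

Thus $\dim U=1$, and the signatures of $G_N$ on the four cells differ by at most $2$. We have $\sigma'_\pm=\sigma(P_2)$, so \eqref{loop} reads $\epsilon_+-\epsilon_-=\delta_+-\delta_-$. If both sides were zero, the signatures of $G_N$ on some pair of opposite cells would differ by $4$. Hence $\delta_+=-\delta_-$ and $\epsilon_\pm=\delta_\pm$. This also gives $\sigma_{++}=\sigma_{--}$ and $\sigma_{+-}=\sigma_{-+}$.

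\paragraph{Case (b).}
As we pass through $P$ along $H_1$, the reflected point crosses the unique wall through $P_1$. It cannot move inside that wall, by the first assertion of Lemma \ref{cross}. The same lemma gives $\sigma'_+\neq\sigma'_-$. Both series have constant term $1$, so the left side of \eqref{loop} is non-zero. Hence $\delta_+\neq\delta_-$.
\qed

\medskip
For rational $r$ and $s$, the number $r+s\tau$ can equal $\pm t_{\al,m,n}$ only if $rs>0$. Applying this to $x$, $y$ and $x\pm y$, we see that each row of Table 1 satisfies the hypotheses of Lemma \ref{vertex}. In the fourth row $l>m$, and the wall through $P_1$ is $z=b_{l-m}$. In the fifth row $m\geq3$, and the wall through $P_1$ is $x=a_{m-2}$. In case (a) the roles of $H_1$ and $H_2$ may be exchanged.
{\small
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c}
\begin{array}{|c|c|c|c|c|c|}
\hline
H_1&H_2&P&P_1&P_2&\\ \hline
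x=a_m&z=b_m&(1+\frac{m\tau}2,\frac{m\tau}2)&(1-\frac{m\tau}2,\frac{m\tau}2)&(1-\frac{m\tau}2,-\frac{m\tau}2)&\text{(a)}\\
x=a_2&z=b_*&(1+\tau,1)&(1-\tau,1)&(1,1-\tau)&\text{(a)}\\
x=a_*&z=b_*&(2+\frac\tau2,\frac\tau2)&(2-\frac\tau2,\frac\tau2)&(2-\frac\tau2,-\frac\tau2)&\text{(a)}\\
x=a_m&z=b_l&(a_m,l\tau-\frac{m\tau}2)&(1-\frac{m\tau}2,l\tau-\frac{m\tau}2)&(a_m-l\tau,-\frac{m\tau}2)&\text{(b)}\\
z=b_*&x=a_m&(a_m,b_1-\frac{m\tau}2)&(a_{m-2},1-\frac{m\tau}2)&(1-\frac{m\tau}2,b_1-\frac{m\tau}2)&\text{(b)}\\ \hline
\end{array}\\
\text{Table 1: Intersections of two walls}
\end{array}
\]}

\subsection{The polygons and the segments}

Consider the set
\[
 F_1=\{P\in F\mid y<a_1,\ x-y<b_1,\ x\leq\tfrac32+\tau,\ z\leq2+\tfrac32\tau\}.
\]
Since $\tau<2$, the only walls which can meet $F_1$ are
\begin{equation}\label{walls}
 x=a_m\ \text{ and }\ z=b_m\ \text{ of level }m,\qquad x=a_*\ \text{ and }\ z=b_*\ \text{ of level }2 .
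\end{equation}
The last two inequalities defining $F_1$ hold on $R'$, and at every point of $F$ with $z\leq b_*$ or $x\leq a_2$. So $F_1$ contains the interiors of all the polygons, and the relative interiors of $J$, $I'$ and the $I_m$.

\begin{prop}\label{poly}
The polygons $R_m$, $R'$, $T$ and $T'$ are unitary.
\end{prop}

\pf
Each non-empty polygon is convex with non-empty interior. We check that this interior meets none of the walls \eqref{walls}. If $R_m\neq\varnothing$, then $m\tau<2$, so $a_{m+1}<a_*$. On $T$ we have $x\geq z/2\geq a_1$. The polygons $R'$ and $T'$ occur only for $\tau>1$. In that case $a_3>\frac32+\tau$ and $b_2>b_*$, and on $T'$ we have $z\geq2x-b_1\geq3>b_1$. So each interior lies in a single cell.

We start from $R_0$, which is unitary by Proposition \ref{basic}, and apply case (a) of Lemma \ref{vertex} repeatedly. We name vertices by their coordinates $(x,z)$. The polygons $R_{m-1}$ and $R_m$ are opposite at $(a_m,b_m)$. If $1/2<\tau<1$, then $R_2$ and $T$ are opposite at $(a_2,b_*)$. If $\tau>1$, then $R'$ is opposite to $R_1$ at $(a_2,b_*)$, to $T$ at $(a_2,b_2)$ and to $T'$ at $(a_*,b_*)$. This reaches every non-empty polygon.
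\qed

\begin{prop}\label{seg}
The segments $I_m$ for $m\geq2$, $I'$ and $J$ are unitary.
\end{prop}

\pf
A non-empty segment $I_m$ begins at $z=2a_m-b_1=b_{m-1}$, and its first part is a side of $R_{m-1}$. Its relative interior crosses only walls $z=b_l$ with $l\geq m$. Unitarity passes through these crossings by Lemma \ref{vertex} and the first and fourth rows of Table 1. The segment $I'$ extends $I_2$. It crosses in addition the wall $z=b_*$, which is covered by the second row.

The segment $J$ contains a side of the last non-empty $R_m$. Its relative interior crosses only walls $x=a_2$, $x=a_*$ and $x=a_m$ with $m\geq3$. These are covered by the second, third and fifth rows. The crossing points and the end points are unitary by closedness.
\qed

\begin{thm}\label{suff}
For every $0<\tau\leq\sqrt2$, all the points listed in Theorem \ref{main} \textup{(2)} are unitary.
\end{thm}

\pf
Lemma \ref{vac} and Theorem \ref{one} cover $P_0$, $I_1$, $K$ and $K'$ for all $\tau$. For irrational $\tau$, Propositions \ref{poly} and \ref{seg} cover the rest.

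Let $\tau$ be rational. An interior point of a polygon satisfies strict inequalities which are linear in $(x,y,\tau)$. A relative interior point of a non-degenerate segment satisfies one equation and such strict inequalities. In both cases the point is a limit of points of the same set at irrational values of $\tau$, so it is unitary. Taking closures settles all the sets which do not degenerate. A polygon with empty interior, or a segment reduced to a point, is contained in $J$, and $J$ never degenerates.
\qed

\section{Classification}\label{S5}

It remains to exclude the real points outside our list. We use the following consequence of Lemma \ref{det}. Say that a wall has been \emph{passed} if it strictly separates $P$ from $0$.

\begin{lem}\label{sign}
Suppose $P$ lies on no wall of level at most $N$. Suppose that an even number of walls has been passed at each level below $N$, and an odd number at level $N$. Then $D_N(P)<0$, so $P$ is not unitary. \qed
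\end{lem}

\begin{lem}\label{tip}
Let $P$ be an interior point of $F$ with $x\geq a_*$, $z\geq b_2$ and $z>b_*$. If $(x,z)\neq(a_*,b_2)$, then $P$ is not unitary.
\end{lem}

\pf
Let $O$ be the convex set of interior points of $F$ with $x>a_*$ and $z>\max(b_2,b_*)$. On $O$, two walls of level one and four of level two have been passed, and $D_2>0$. The closure of $O$ contains $A(t)$ for $t$ slightly less than $a_1+b_1$. By Theorem \ref{one}, $G_2$ has a negative eigenvalue on $O$. Since $D_2>0$, it has at least two.

The point $P$ lies in the closure of $O$, and $D_2$ vanishes there to order at most one. So the kernel of $G_2(P)$ has dimension at most one, and a negative eigenvalue remains.
\qed

\begin{thm}\label{nec}
If $x\geq y\geq0$ and $P$ is unitary, then $P$ is listed in Theorem \ref{main} \textup{(2)}.
\end{thm}

\pf
We have $h\geq0$ and $E_1(P)\geq0$. If $E_1(P)=0$, Theorem \ref{one} shows that $P=P_0$ or that $P$ lies in $I_1\cup K\cup R_0\cup R_1\cup K'$.

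Assume $E_1(P)>0$. Then an even number of the inequalities
\[
 x>a_1,\qquad z>b_1,\qquad y>a_1,\qquad x-y>b_1
\]
hold. Each of the last two implies the first two. If all four hold, then $h<0$ by \eqref{h}. Hence either $P\in R_0$, or $P$ is an interior point of $F$ with $x>a_1$ and $z>b_1$. We consider the latter case, and we may assume that $P$ lies on none of the listed segments.

\paragraph{Case 1: $z<b_*$.}
Here $P\in F_1$. If $x\geq a_*$, then $P\in T'$. Otherwise $x<a_*$, and $a_m<x<a_{m+1}$ for some $m\geq1$. By \eqref{walls}, if $z>b_{m+1}$, then Lemma \ref{sign} applies with $N=m+1$. If $z<b_m$, then $m\geq2$ and $z>2x-b_1>b_{m-1}$, so the lemma applies with $N=m$. Therefore $P\in R_m$.

\paragraph{Case 2: $z>b_*$ and $x<a_2$.}
Again $P\in F_1$. If $z<b_2$, the only wall of level two which has been passed is $z=b_*$, and Lemma \ref{sign} applies with $N=2$. If $z>b_3$, the numbers of walls passed at levels $1$, $2$ and $3$ are $2$, $2$ and $1$, and it applies with $N=3$. Therefore $P\in T$.

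\paragraph{Case 3: $z>b_*$ and $x>a_2$.}
Two walls of level two have been passed. The other two which can be reached in $F$ are $x=a_*$ and $z=b_2$. If one of $x-a_*$ and $z-b_2$ is positive and the other is negative, Lemma \ref{sign} applies with $N=2$. If one is positive and the other is non-negative, Lemma \ref{tip} applies. Hence $x\leq a_*$ and $z\leq b_2$, that is, $P\in R'$.
\qed

\medskip
Proposition \ref{basic} and Theorems \ref{suff} and \ref{nec} together prove Theorem \ref{main}.

\begin{cor}\label{count}
Let $c\geq221$, that is, $\tau\leq1/2$. The set of $(h,w)\in\R^2$ whose Verma module is positive definite has exactly $\lceil1/\tau\rceil+1$ connected components. This number is $c/60+O(1)$ as $c\to\infty$.
\end{cor}

\pf
A Verma module is positive definite if and only if its parameter is unitary and lies on no wall. For $\tau\leq1/2$, the polygons $R'$, $T$ and $T'$ have no interior points. By Theorem \ref{main}, the set is the union of the images of $\Omega$ and of the interiors of the $R_m$ with $1\leq m\leq\lceil1/\tau\rceil$. These images are open, connected and pairwise disjoint. The last assertion follows from \eqref{c}.
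\qed

\small
\begin{thebibliography}{GKO}
\bibitem[AJ]{AJ} N. Afkhami-Jeddi, K. Colville, T. Hartman, A. Maloney and E. Perlmutter, Constraints on higher spin CFT$_2$, \emph{J. High Energy Phys.} \textbf{05} (2018), 092.
\bibitem[A]{A} T. Arakawa, Representation theory of $\W$-algebras, \emph{Invent. Math.} \textbf{169} (2007), 219--320.
\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig and A.R. Linshaw, $W$-algebras as coset vertex algebras, \emph{Invent. Math.} \textbf{218} (2019), 145--195.
\bibitem[BC]{BC} D. Barbasch and D. Ciubotaru, Whittaker unitary dual of affine graded Hecke algebras of type $E$, \emph{Compos. Math.} \textbf{145} (2009), 1563--1616.
\bibitem[BF]{BF} R. Blumenhagen, M. Flohr, A. Kliem, W. Nahm, A. Recknagel and R. Varnhagen, $\W$-algebras with two and three generators, \emph{Nuclear Phys. B} \textbf{361} (1991), 255--289.
\bibitem[BS]{BS} P. Bouwknegt and K. Schoutens, $\W$ symmetry in conformal field theory, \emph{Phys. Rep.} \textbf{223} (1993), 183--276.
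\bibitem[CTW]{CTW} S. Carpi, Y. Tanimoto and M. Weiner, Unitary representations of the $\W_3$-algebra with $c\geq2$, \emph{Transform. Groups} \textbf{28} (2023), 561--590.
\bibitem[Ci]{Ci} D. Ciubotaru, Generic spherical unitary dual for Chevalley groups over local fields, arXiv:2608.05767.
\bibitem[FF]{FF} B. Feigin and E. Frenkel, Quantization of the Drinfeld--Sokolov reduction, \emph{Phys. Lett. B} \textbf{246} (1990), 75--81.
\bibitem[FQS]{FQS} D. Friedan, Z. Qiu and S. Shenker, Details of the non-unitarity proof for highest weight representations of the Virasoro algebra, \emph{Comm. Math. Phys.} \textbf{107} (1986), 535--542.
\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, \emph{Comm. Math. Phys.} \textbf{103} (1986), 105--119.
\bibitem[KK]{KK} V.G. Kac and D.A. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, \emph{Adv. Math.} \textbf{34} (1979), 97--108.
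\bibitem[KMP]{KMP} V.G. Kac, P. M\"oseneder Frajria and P. Papi, On unitary vertex operator algebras, arXiv:2610.29878.
\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, Characters of irreducible modules with non-critical highest weights over affine Lie algebras, in \emph{Representations and quantizations (Shanghai, 1998)}, China High. Educ. Press, 2000, 275--296.
\bibitem[KW]{KW} H.G. Kausch and G.M.T. Watts, A study of $W$-algebras using Jacobi identities, \emph{Nuclear Phys. B} \textbf{354} (1991), 740--768.
\bibitem[Ke]{Ke} A. Kent, Signature characters for the Virasoro algebra, \emph{Phys. Lett. B} \textbf{269} (1991), 315--318.
\bibitem[V]{V} D.A. Vogan, Jr., Unitarizability of certain series of representations, \emph{Ann. of Math.} \textbf{120} (1984), 141--187.
\end{thebibliography}

\end{document}
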